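\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\Out}{\mathrm{Out}\,}
\newcommand{\In}{\mathrm{In}\,}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\Fan}{\textsc{Fan}}
\newcommand{\Sweep}{\textsc{Sweep}}
\newcommand{\Visit}{\textsc{Visit}}

\begin{document}

\title[Schnyder woods in any genus by depth-first search]{Schnyder woods in any genus by depth-first search, with an application to encoding}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Castelli Aleardi, Fusy and Lewiner extended Schnyder woods to triangulations of
orientable surfaces. They proved that a triangulation of genus $g$ with $n$ vertices
has a $g$-Schnyder wood, computable in time $O((n+g)g)$. We give a short,
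self-contained proof of this theorem. A depth-first search on the faces selects one
vertex in each triangle, and the wood is read off from these choices. The search never
examines the topology of the region it has explored, and it runs in time $O(n+g)$,
linear in the size of the input whatever the genus. The same time bound follows for
encoding a triangulation with $4n+O(g\log n)$ bits.
\end{abstract}

\maketitle

\section{Introduction}

A Schnyder wood splits the inner edges of a plane triangulation into three trees that
meet in a prescribed way at each vertex. Schnyder introduced this structure to
characterize planarity by poset dimension~\cite{Sch89} and to draw graphs on small
grids~\cite{Sch90}, and it has since become a standard tool for encoding. Castelli
Aleardi, Fusy and Lewiner~\cite{CFL} carried it over to genus $g$ by allowing $2g$
special edges, each of which is used twice. Their main theorem states that every
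triangulation has such a \emph{$g$-Schnyder wood}, and that one can be found in time
$O((n+g)g)$. This article gives a simpler proof, with a better time bound.

\subsection{Related work}

\subsubsection{Schnyder woods on surfaces}
The only earlier proof of the theorem that we know is the one in~\cite{CFL}. It extends
the planar shelling method~\cite{FPP,Brehm}. A subcomplex grows by three operations:
conquering a corner that has no chord, splitting a boundary, and merging two
boundaries. Progress is proved by matching the boundaries of the subcomplex with those
of its complementary dual and applying a lemma on chord diagrams. Correctness rests on
invariants for the partly colored vertices and on following the genus of the subcomplex.
The factor $g$ in the running time comes from searching for split and merge edges, which
involves computing the bridges of the dual.

A different generalization, symmetric in the three colors, has been developed for the
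torus~\cite{GL,CFKP} and for higher genus~\cite{GKL}. We do not consider it here.

\subsubsection{Traversals and spanning trees}
Our proof uses several known ideas. Removing a fan of triangles around a vertex is the
basic step of shelling, and labeling corners by $0,1,2$ goes back to Schnyder. A
depth-first search on triangles, steered by whether a vertex has already been seen, is
the principle of Rossignac's Edgebreaker~\cite{Ros}, and its extension to surfaces with
handles~\cite{LRSST} also lets the $2g$ exceptional edges appear as a by-product. The
resulting partition of the edges is a tree-cotree decomposition in the sense of
Eppstein~\cite{Epp}. Working beside a distinguished edge, and using a chord as the
distinguished edge of a subproblem, is familiar from Thomassen's proof of
$5$-choosability~\cite{Tho}. For other ways to compute Schnyder woods in the plane,
see~\cite{CLL,BBC}.

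\subsection{Contributions}
Section~\ref{sec:main} proves the theorem of~\cite{CFL} with running time $O(n+g)$, and
with the additional property that no special edge touches the root-face. Two points make
the proof short. First, we never decide whether a chord separates, or whether it splits
or merges boundaries: the special edges are simply those left over at the end. Second,
edges are colored only after the traversal, so the local conditions are checked once,
from a $3\times3$ table. The proof uses no result on Schnyder woods, not even in the
plane. Its only global topological ingredients are that the dual graph is connected and
that triangles glued along a tree form a disk. Section~\ref{sec:encoding} derives the
application to encoding.

\section{Schnyder woods in the plane}

Consider a plane triangulation with outer vertices $v_0,v_1,v_2$. A Schnyder wood gives
each inner edge a direction and a color in $\{0,1,2\}$. The inner edges at $v_i$ must
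enter $v_i$ with color $i$. Each inner vertex must have one outgoing edge of color $2$,
after which its other edges read, in counterclockwise (ccw) order,
\begin{equation}\label{eq:sector}
\Seq(\In 1),\ \Out 0,\ \Seq(\In 2),\ \Out 1,\ \Seq(\In 0).
\end{equation}
Here $\In i$ and $\Out i$ stand for an ingoing and an outgoing edge of color $i$, and
$\Seq$ for zero or more repetitions.

The shelling method repeatedly finds a boundary vertex $v$ with no chord, and removes it
with its remaining triangles. We depart from it in two ways. We do not wait for $v$ to
be free of chords, but remove its triangles up to the first chord. And we record only,
for each triangle, the vertex with which it was removed. This vertex will be called its
apex.

\section{Triangulations of surfaces}

A \emph{triangulation} $\cT$ of genus $g$ is a graph without loops or multiple edges,
embedded in the closed connected orientable surface of genus $g$ so that each face is an
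open disk bounded by three edges. If $\cT$ has $n$ vertices, then by Euler's relation it
has $3n+6g-6$ edges and $2n+4g-4$ faces. A \emph{cut-graph} is a spanning subgraph whose
complement in the surface is an open disk. We assume that $\cT$ is given by a half-edge
data structure, so that one step around a vertex or a face takes constant time.

We write $abc$ for a face whose vertices are $a,b,c$ in ccw order. It lies on the left
of the directed edges $ab$, $bc$ and $ca$. One face $v_0v_2v_1$ is marked as the
\emph{root-face}, so the root-face lies on the right of $v_0v_1$. Its vertices and edges
are \emph{outer}. All other vertices, edges and faces are \emph{inner}.

When $c$ has been chosen as the \emph{apex} of a face $abc$, we call $ab$ the
\emph{base} of the face and the other two edges its \emph{legs}. We also say that
$a,b,c$ have \emph{labels} $0,1,2$ in this face, respectively.

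\section{Schnyder woods in arbitrary genus}\label{sec:main}

\subsection{Definition}

\begin{definition}[\cite{CFL}]\label{def:wood}
A \emph{$g$-Schnyder wood} of $\cT$ declares each inner edge \emph{normal} or
\emph{special}. A special edge is replaced by two parallel copies, which enclose a
\emph{special face}. Every normal edge and every copy has a direction and a color in
$\{0,1,2\}$, subject to three conditions.
\begin{itemize}
\item \textbf{Root-face condition.} The inner edges at $v_2$ are normal and enter $v_2$
with color $2$. For $i\in\{0,1\}$, the root-face and the special faces divide the edges
around $v_i$ into sectors. The inner edges in the sector containing $v_0v_1$ enter $v_i$
with color $i$, and those in any other sector read~\eqref{eq:sector} in ccw order.
\item \textbf{Local condition.} Each inner vertex has exactly one outgoing edge of
color~$2$. This edge and the special faces divide the other edges around the vertex into
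sectors, each of which reads~\eqref{eq:sector} in ccw order.
\item \textbf{Cut-graph condition.} The edges of color $2$ form a tree $T_2$, directed
toward $v_2$, that spans all vertices other than $v_0$ and $v_1$. The graph $G_2$ made of
$T_2$, the edges $v_0v_2$ and $v_1v_2$, and the special edges (not doubled) is a
cut-graph.
\end{itemize}
\end{definition}

\subsection{Computing a Schnyder wood}

The algorithm \emph{conquers} faces, starting from the state in which only the root-face
is conquered. A vertex is \emph{old} if it lies on a conquered face, and \emph{new}
otherwise. An inner face receives an apex when it is conquered, and an inner vertex
receives a \emph{parent} when it becomes old. There are three procedures, each of which
takes a directed edge as input.

\begin{quote}
$\Fan(v,a)$. Let $x_0=a,x_1,x_2,\ldots$ be the neighbors of $v$ in ccw order, and take
the least $k\geq1$ such that $x_k$ is old. Conquer the faces $x_{j-1}x_jv$ for
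$1\leq j\leq k$, with apex $v$. Make $v$ the parent of $x_1,\ldots,x_{k-1}$.

\medskip\noindent
$\Sweep(a,b)$. Let $u_0=b,u_1,u_2,\ldots$ be the neighbors of $a$ in ccw order, listed
cyclically, and take the least $m\geq1$ such that the face $au_mu_{m+1}$ is conquered.
Call $\Fan(u_i,a)$ for $i=m,m-1,\ldots,1$.

\medskip\noindent
$\Visit(a,b)$. Let $abc$ be the face on the left of $ab$. If it is not conquered, call
$\Sweep(a,b)$. Next, if $abc$ is an inner face with apex $c$, declare it \emph{visited},
call $\Visit(c,b)$, and then call $\Visit(a,c)$.
\end{quote}

The algorithm runs $\Visit(v_0,v_1)$ and then applies the following rule.

\begin{quote}
\emph{Coloring rule.} The edge from an inner vertex to its parent is normal, is directed
toward the parent, and has color $2$. Any other inner edge receives one copy from each
face of which it is a leg. This copy is directed away from the apex of the face, and its
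color is the label of its other end in that face. An edge with one copy is normal. An
edge with two copies is special, and each copy is drawn on the side of the face that
supplied it.
\end{quote}

\emph{Example.} Embed $K_7$ in the torus with vertex set $\mathbb{Z}/7$, the neighbors
of $i$ being $i+1$, $i+3$, $i+2$, $i+6$, $i+4$, $i+5$ in ccw order. Take
$(v_0,v_1,v_2)=(0,1,5)$, and write faces with the apex last. The first sweep conquers
$045$, $425$, $235$, $365$, $615$, which form one fan, and then $064$, $026$, $032$,
$013$. The next three sweeps conquer $346$ and $314$, then $412$, then $216$. The special
edges are $\{2,6\}$ and $\{4,6\}$.

\begin{theorem}\label{thm:main}
Every triangulation of genus $g$ with $n$ vertices, with any choice of root-face, has a
$g$-Schnyder wood in which no special edge is incident to an outer vertex. The algorithm
above computes one in time $O(n+g)$.
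\end{theorem}

Lemma~\ref{lem:time} gives the running time. Lemmas~\ref{lem:outer} and~\ref{lem:all}
show that the traversal reaches every face. Lemmas~\ref{lem:local} and~\ref{lem:cut}
then check Definition~\ref{def:wood}.

\subsection{Termination and running time}

\begin{lemma}\label{lem:time}
The procedures are well defined, no face is conquered twice or visited twice, and the
running time is $O(n+g)$. Moreover:
\begin{enumerate}
\item[(a)] in $\Fan(v,a)$, the vertices $x_0,\ldots,x_k$ are distinct, and $v$, $x_0$,
$x_k$ are old before the call;
\item[(b)] in $\Sweep(a,b)$, the vertices $u_0,\ldots,u_m$ are distinct, and
$au_{i-1}u_i$ is the first face of $\Fan(u_i,a)$, so it has apex $u_i$ and base
$au_{i-1}$;
\item[(c)] the face across the base of a visited face is the root-face or was visited
earlier.
\end{enumerate}
\end{lemma}

\begin{proof}
We check that each procedure is called on an edge with a conquered face on its right,
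and that for $\Fan$ and $\Sweep$ the face on its left is unconquered. For $\Visit$, the
face on the right is the root-face in the initial call, and in any other call it is the
visited face that issues the call. This gives (c), and also the claim for $\Sweep$.

Suppose that the claim holds for a call $\Fan(v,a)$. The face on the right of $va$
contains $v$, $a$, and the neighbor of $v$ that precedes $a$, so these three vertices are
old. Hence $k$ exists and the list stops before it completes a turn. As there are no
multiple edges, (a) follows. The first face of the fan is unconquered by assumption, and
the others because each contains a new vertex. By (a), only the first face contains $a$.

In $\Sweep(a,b)$, the last face around $a$ is the conquered face on the right of $ab$.
So $m$ exists and $u_0,\ldots,u_m$ are distinct. The edge $u_ia$ has $au_{i-1}u_i$ on
its left and $au_iu_{i+1}$ on its right. Since each fan conquers just one face
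containing $a$, the claim holds in turn for $\Fan(u_m,a),\ldots,\Fan(u_1,a)$, and (b)
follows.

A face with base $ab$ can be visited only by the call $\Visit(a,b)$. This call is either
the initial one, or is issued once per visit of the face on the right of $ab$. So there
is no first face to be visited twice, and $\Visit$ is called $O(n+g)$ times. A sweep,
with its fans, takes time proportional to the number of faces it conquers. The coloring
rule takes constant time per edge.
\end{proof}

\subsection{Every face is reached}

\begin{lemma}\label{lem:outer}
For $i\in\{0,1,2\}$, each inner face containing $v_i$ is conquered, and $v_i$ has label
$i$ in it. Each inner neighbor of $v_2$ has parent $v_2$.
\end{lemma}

\begin{proof}
The first sweep is $\Sweep(v_0,v_1)$, and it has $u_m=v_2$. By Lemma~\ref{lem:time}(b)
it conquers all inner faces at $v_0$, and gives $v_0$ label $0$ in each. Its first fan
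is $\Fan(v_2,v_0)$. All inner vertices are new at that time, so this fan runs as far as
$v_1$. This proves the statements on $v_2$.

In a call $\Sweep(a,v_1)$, each $\Fan(u_i,a)$ has $u_i\neq v_1$ and $a\neq v_1$. Being
old, $v_1$ can occur in such a fan only as $x_k$, which gets label $1$. So, as long as
all calls of $\Visit$ have second argument $v_1$, the vertex $v_1$ receives only the
label $1$. Let $y_0=v_0,y_1,\ldots,y_r=v_2$ be its neighbors in clockwise order. The
first call is $\Visit(y_0,v_1)$. By induction on $i<r$, the call $\Visit(y_i,v_1)$ finds
that the face $y_iv_1y_{i+1}$, once conquered, has label $1$ at $v_1$, hence apex
$y_{i+1}$, so that the next call is $\Visit(y_{i+1},v_1)$. These $r$ faces are all the
inner faces at $v_1$.
\end{proof}

\begin{lemma}\label{lem:all}
At the end of the traversal, every inner face is conquered and visited.
\end{lemma}

\begin{proof}
The final state has the following property.
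\begin{itemize}
\item[$(*)$] If an inner face $f'$ shares an edge $e$ with a visited face $f$, then $f'$
is conquered. If moreover $e$ is the base of $f'$, then $f'$ is visited.
\end{itemize}
Indeed, if $e$ is the base of $f$, then $f'$ is visited by Lemma~\ref{lem:time}(c). If
$e$ is a leg of $f$, then $\Visit$ is called on $e$ with $f'$ on its left.

We show that the faces of every fan are visited. This is true of the first face of each
fan: the face $au_0u_1$ of a sweep is visited as soon as the sweep ends, and
$au_1u_2,\ldots,au_{m-1}u_m$ follow one by one from $(*)$ and Lemma~\ref{lem:time}(b).

Suppose that some fan has an unvisited face, and take the \emph{last} such fan in order
of execution. Let $f_j=x_{j-1}x_jv$ be its first unvisited face. Then $j\geq2$, the
preceding face $f_{j-1}$ is visited, and $x=x_{j-1}$ was new before this fan. Turn
around $x$ from $f_{j-1}$ to $f_j$ without crossing the edge $xv$. The faces strictly in
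between contain $x$ and are not in the fan, so they are inner faces that only later fans
can conquer. Each of them in turn is conquered, by $(*)$, and therefore visited, by our
choice of fan. Finally we enter $f_j$ through its base $xx_j$. So $f_j$ is visited by
$(*)$, a contradiction.

Thus every conquered inner face is visited, and by $(*)$ its neighboring faces are
conquered. The faces adjacent to the root-face are conquered by Lemma~\ref{lem:outer}.
Since the dual graph is connected, all faces are conquered.
\end{proof}

It follows that every vertex ends up old, so every inner vertex $x$ has exactly one
parent $v$. By the definition of $\Fan$, both faces at the edge $xv$ have apex $v$. Also,
by Lemmas~\ref{lem:time}(c) and~\ref{lem:all}, no edge is the base of two faces. Hence
the coloring rule leaves no inner edge uncolored.

\subsection{The local conditions}

\begin{lemma}\label{lem:local}
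The local condition and the root-face condition hold, and no special edge is incident to
an outer vertex.
\end{lemma}

\begin{proof}
Turn ccw around a vertex $x$, crossing an inner edge $xy$ from a face in which $x$ has
label $i$ to a face in which $x$ has label $j$. The labels of $y$ in these faces are
$i-1$ and $j+1$ modulo $3$. An edge of color $2$ has the apex of both faces at its head,
so it is $\Out2$ with $(i,j)=(0,1)$, or $\In2$ with $(i,j)=(2,2)$. To any other edge, the
first face supplies $\In0$, nothing, or $\Out1$ for $i=0,1,2$ respectively, and the
second face supplies nothing, $\In1$, or $\Out0$ for $j=0,1,2$ respectively. Writing a
bar for a special face, we get the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c@{\qquad}c@{\qquad}c}
 & j=1 & j=2 & j=0\\ \hline
i=1 & \In1 & \Out0 & \text{impossible}\\
i=2 & \Out1\mid\In1 & \In2\ \text{ or }\ \Out1\mid\Out0 & \Out1\\
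i=0 & \Out2\ \text{ or }\ \In0\mid\In1 & \In0\mid\Out0 & \In0
\end{array}
\]
The case $(i,j)=(1,0)$ is impossible because $xy$ would be the base of both faces.

Let $x$ be an inner vertex. It has exactly one $\Out2$, and its sectors are delimited by
this edge and by the bars. Within a sector, the table allows only the steps
\[
1\xrightarrow{\In1}1,\qquad 1\xrightarrow{\Out0}2,\qquad 2\xrightarrow{\In2}2,\qquad
2\xrightarrow{\Out1}0,\qquad 0\xrightarrow{\In0}0 .
\]
A sector starts with label $1$, possibly preceded by $\In1$, or with label $2$ preceded
by $\Out0$. It ends with label $0$, possibly followed by $\In0$, or with label $2$
followed by $\Out1$. In every case it reads~\eqref{eq:sector}.

By Lemma~\ref{lem:outer} we always have $(i,j)=(0,0)$ at $v_0$ and $(i,j)=(1,1)$ at
$v_1$. So the inner edges there are normal, and are $\In0$ and $\In1$ respectively. By
the same lemma the inner edges at $v_2$ are normal and are $\In2$.
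\end{proof}

\subsection{The cut-graph condition}

\begin{lemma}\label{lem:cut}
The cut-graph condition holds.
\end{lemma}

\begin{proof}
The parent of a vertex becomes old before the vertex does. So following parents from an
inner vertex leads to an outer vertex. That vertex is an apex, so it is $v_2$ by
Lemma~\ref{lem:outer}. Hence $T_2$ is a tree as required, and $G_2$ is spanning.

An inner edge lies in $G_2$ exactly when it is a leg of both its faces. Among the outer
edges, $v_0v_1$ is a base and the other two are not, again by Lemma~\ref{lem:outer}. So
the edges outside $G_2$ are precisely the bases. By Lemmas~\ref{lem:time}(c)
and~\ref{lem:all}, their duals form a spanning tree of the dual graph. The complement of
$G_2$ therefore consists of all the open triangles, glued along open edges in the
pattern of a tree. This is an open disk.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The number of special edges was
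never needed, but it follows by subtracting the $2n+4g-5$ bases and the $n-1$ edges of
$T_2\cup\{v_0v_2,v_1v_2\}$ from the total $3n+6g-6$, which leaves $2g$.

\section{Application to encoding}\label{sec:encoding}

The encoding of~\cite{CFL}, which extends the planar codes of~\cite{HKL,BB}, stores the
cut-graph and then about two more bits per vertex. Their decoding argument depends on
their particular traversal, so we give one for ours. Time is counted in operations on
words of $O(\log n)$ bits.

\begin{proposition}
A triangulation of genus $g$ with $n$ vertices can be encoded with $4n+O(g\log n)$ bits,
with encoding and decoding in time $O(n+g)$.
\end{proposition}

\begin{proof}
Write $g$ in unary. Then write the parenthesis word of the tree
$T_2\cup\{v_0v_2,v_1v_2\}$, starting from the root-face at $v_2$, and an end marker. This
takes $2n+g$ bits. For each special edge, store the colors of its copies and the
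positions of its two ends among the $2n-2+4g$ half-edges of $G_2$ met in a walk around
the tree. Since $\cT$ is simple, $g=O(n^2)$, so this takes $O(g\log n)$ bits. These data
determine the embedded graph $G_2$.

Cut the surface along $G_2$ and discard the root-face. What remains is a polygon
triangulated by the $N=2n+4g-5$ inner faces, and it suffices to encode this
triangulation. Its dual is a binary tree with $N$ nodes, whose leaves are the sides of
the polygon other than $v_0v_1$, in order. The left child of a face lies across the leg
that contains the vertex labeled $0$. The decoder already knows which leaves are left
children: they are $v_0v_2$, the right-hand side of each directed edge of $T_2$, and the
copies of color $0$ of the special edges.

In preorder, each leaf is preceded by a run of nodes, and this run is nonempty exactly
when the leaf is a left child. The binary tree is thus determined by the lengths of the
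nonempty runs. These form a composition of $N$, which takes $N-1$ bits. The total is
$4n+O(g\log n)$ bits, and each step and its inverse take time $O(n+g)$.
\end{proof}

\section{Conclusion and perspectives}

One depth-first search, in which the genus plays no part, produces a $g$-Schnyder wood
in linear time. The work of the handle operations in~\cite{CFL} is done by a single test
in $\Visit$: an edge outside $T_2$ becomes special when the face beyond it has already
been conquered with another base. We have not discussed the subgraphs of colors $0$ and
$1$, which are studied in~\cite{CFL} for the woods produced by the algorithm given there.
It would be interesting to know whether a search of the same kind works for
$3$-connected maps that are not triangulated, an extension proposed in that paper.

\begin{thebibliography}{99}

\bibitem{BBC}
M.~Badent, U.~Brandes, and S.~Cornelsen.
\newblock More canonical ordering.
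\newblock {\em Journal of Graph Algorithms and Applications}, 15(1):97--126, 2011.

\bibitem{BB}
O.~Bernardi and N.~Bonichon.
\newblock Intervals in Catalan lattices and realizers of triangulations.
\newblock {\em Journal of Combinatorial Theory, Series A}, 116(1):55--75, 2009.

\bibitem{Brehm}
E.~Brehm.
\newblock $3$-orientations and Schnyder $3$-tree-decompositions.
\newblock Master's thesis, Freie Universit\"at Berlin, 2000.

\bibitem{CFKP}
L.~Castelli Aleardi, \'E.~Fusy, J.-C. Ko, and R.-S. Puscasu.
\newblock Computation of toroidal Schnyder woods made simple and fast: from theory to practice.
\newblock In {\em SoCG}, LIPIcs 332, pages 30:1--30:19, 2025.

\bibitem{CFL}
L.~Castelli Aleardi, \'E.~Fusy, and T.~Lewiner.
\newblock Schnyder woods for higher genus triangulated surfaces, with applications to encoding.
\newblock {\em Discrete \& Computational Geometry}, 42:489--516, 2009. arXiv:0904.2776.

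\bibitem{CLL}
Y.-T. Chiang, C.-C. Lin, and H.-I. Lu.
\newblock Orderly spanning trees with applications.
\newblock {\em SIAM Journal on Computing}, 34(4):924--945, 2005.

\bibitem{Epp}
D.~Eppstein.
\newblock Dynamic generators of topologically embedded graphs.
\newblock In {\em SODA}, pages 599--608, 2003.

\bibitem{FPP}
H.~de~Fraysseix, J.~Pach, and R.~Pollack.
\newblock How to draw a planar graph on a grid.
\newblock {\em Combinatorica}, 10(1):41--51, 1990.

\bibitem{GKL}
D.~Gon\c{c}alves, K.~Knauer, and B.~L\'ev\^eque.
\newblock On the structure of Schnyder woods on orientable surfaces.
\newblock {\em Journal of Computational Geometry}, 10(1):127--164, 2019.

\bibitem{GL}
D.~Gon\c{c}alves and B.~L\'ev\^eque.
\newblock Toroidal maps: Schnyder woods, orthogonal surfaces and straight-line representations.
\newblock {\em Discrete \& Computational Geometry}, 51:67--131, 2014.

\bibitem{HKL}
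X.~He, M.-Y. Kao, and H.-I. Lu.
\newblock Linear-time succinct encodings of planar graphs via canonical orderings.
\newblock {\em SIAM Journal on Discrete Mathematics}, 12:317--325, 1999.

\bibitem{LRSST}
H.~Lopes, J.~Rossignac, A.~Safonova, A.~Szymczak, and G.~Tavares.
\newblock Edgebreaker: a simple implementation for surfaces with handles.
\newblock {\em Computers \& Graphics}, 27(4):553--567, 2003.

\bibitem{Ros}
J.~Rossignac.
\newblock Edgebreaker: connectivity compression for triangle meshes.
\newblock {\em IEEE Transactions on Visualization and Computer Graphics}, 5(1):47--61, 1999.

\bibitem{Sch89}
W.~Schnyder.
\newblock Planar graphs and poset dimension.
\newblock {\em Order}, 5:323--343, 1989.

\bibitem{Sch90}
W.~Schnyder.
\newblock Embedding planar graphs on the grid.
\newblock In {\em SODA}, pages 138--148, 1990.

\bibitem{Tho}
C.~Thomassen.
\newblock Every planar graph is $5$-choosable.
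\newblock {\em Journal of Combinatorial Theory, Series B}, 62(1):180--181, 1994.

\end{thebibliography}

\end{document}
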